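\documentclass[aps,prl,reprint,longbibliography]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{Dipolar interaction between hyperfine clock states beyond the mean-field and infinite-plane limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The hyperfine clock states of an alkali atom carry no magnetic moment, but they are coupled by a dipolar exchange. In a planar Bose gas, this coupling has been described as a shift $a_{\rm dd}(3\cos^2\Theta-1)$ of the inter-species scattering length and used as a length standard. Here, we express the shift seen in Ramsey spectroscopy as a ratio of two equilibrium properties of the one-component gas. The relation is of first order in the spin-dependent couplings and holds for any temperature, shape and scattering length. For a disk, the angular law survives but its amplitude is multiplied by a factor $Z$, which we calculate. It tends to $1/2$ in a hot gas. In a degenerate gas, quantum correlations and edge fields give $Z=0.89(3)$ for the $^{87}$Rb experiment of Zou \emph{et al.} Their value of $a_{22}-a_{11}$ then moves from $-7.0(2)$ to $-6.2(3)$ Bohr radii, for a predicted value of $-6.0$.
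\end{abstract}

\maketitle

Spectroscopy converts the interaction energy of an ultracold gas into a frequency. Collisional shifts thus give access to scattering lengths \cite{Harber02}, to short-range correlations \cite{Oktel99,Baym07} and to Tan's contact \cite{Zou21,Rancon23}. Their accuracy is usually limited by the calibration of the density. Magnetic dipole-dipole interactions (MDDI) \cite{Lahaye09} offer a way around this limit. Their strength is known from fundamental constants, so the contact interaction can be compared with them in the same sample.

Zou \emph{et al.} \cite{Zou20} made this comparison with a planar $^{87}$Rb gas in the clock states $|1\rangle\equiv|F=1,m=0\rangle$ and $|2\rangle\equiv|F=2,m=0\rangle$. For an infinite plane in the mean-field approximation, they showed that MDDI change the inter-species scattering length by $a_{\rm dd}(3\cos^2\Theta-1)$. Here $\Theta$ is the angle between the magnetic field and the normal to the plane, and $a_{\rm dd}=0.70\,a_0$, with $a_0$ the Bohr radius. From the dependence on $\Theta$ they obtained $a_{22}-a_{11}=-7.0(2)\,a_0$. This differs from the predicted value $-6.0\,a_0$ \cite{Altin11} by five times the quoted uncertainty.

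In this Letter, we remove the mean-field and infinite-plane assumptions. We first derive an expression of the dipolar shift that is valid for any equilibrium state. We then evaluate it for a thermal gas, for a degenerate gas in the 2D--3D crossover, and for a flat cloud with any smooth boundary. Correlations and edges each reduce the shift by several percent in the conditions of Ref.\,\cite{Zou20}, and together they account for the difference above within the uncertainties. We use only published data, and report no new measurement or simulation.

Our starting point is a commutator sum rule of the type used for contact interactions \cite{Oktel99,Baym07}, combined with the expansion around the SU(2)-symmetric point of Ref.\,\cite{Zou21}. Quantum fluctuations in the dimensional crossover have been studied for the ground-state energy of contact \cite{Ilg18} and dipolar \cite{Zin21} gases, and contact relations are known for strictly 2D dipoles \cite{Hofmann21}. Our edge term is an application of classical magnetostatics \cite{Maxwell,Kohn05}. To our knowledge, the dipolar clock shift has not been calculated with either effect.

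We consider $N$ bosons of mass $m$ in a state-independent trap. Within the clock manifold, MDDI reduce to the exchange Hamiltonian \cite{Zou20}
\begin{align}
\hat H_{\rm dd}&=\sum_{A<B}U(\bs r_A-\bs r_B)\,\big(|12\rangle\langle21|+|21\rangle\langle12|\big)_{AB},\nonumber\\
U(\bs r)&=\frac{3\hbar^2a_{\rm dd}}{m}\,\frac{1-3(\bs b\cdot\bs r/r)^2}{r^3},
\label{eq:H}
\end{align}
where $\bs b$ is the unit vector along the field. The gas is initially at equilibrium in $|1\rangle$, with energy $E$ and scattering length $a\equiv a_{11}$. A short pulse then creates a population imbalance $f=(N_1-N_2)/N$. We work to first order in $a_{22}-a$, $a_{12}-a$ and $a_{\rm dd}$, with no expansion in $a$ itself. The Ramsey shift is \cite{SM}
\begin{equation}
h\Delta\nu=\frac1N\frac{\partial E}{\partial a}\big[a_{22}-a_{11}+(2a_{12}-a_{11}-a_{22})f\big].
\label{eq:shift}
\end{equation}
The derivative is taken at fixed entropy and is proportional to the contact. MDDI enter only through $a_{12}=a_{12}^{(0)}+\delta a_{12}$, where $a_{12}^{(0)}$ is the bare value and
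\begin{equation}
\delta a_{12}=\frac{\tfrac12\int\dd^3r\;U(\bs r)\,G(\bs r)}{\partial E/\partial a}.
\label{eq:exact}
\end{equation}
Here $G(\bs r)=\langle\sum_{A\ne B}\delta(\bs r-\bs r_A+\bs r_B)\rangle$ is the pair distribution of the initial gas. The denominator probes pairs at contact, whereas the numerator probes them at all distances. Correlations therefore do not cancel in the ratio.

A gas in state $|1\rangle$ has no MDDI, so $G$ does not depend on $\bs b$. It follows that $\delta a_{12}=a_{\rm dd}\,\bs b\cdot Q\,\bs b$, with $Q$ a symmetric traceless tensor. The average of $\delta a_{12}$ over three orthogonal field directions thus vanishes for every cloud. If $z$ is a symmetry axis of order three or more, $Q$ has a single free parameter $Z$ and
\begin{equation}
\delta a_{12}(\Theta)=Z\,a_{\rm dd}\,(3\cos^2\Theta-1).
\label{eq:Z}
\end{equation}
The theory of Ref.\,\cite{Zou20} corresponds to $Z=1$. The linearity in $f$ and the angular law observed there hold for every $Z$, and hence do not test this value.

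We now calculate $Z$ for a gas that is uniform in the $xy$ plane and harmonically confined along $z$, with frequency $\omega_z$ and oscillator length $\ell_z$. For a non-degenerate gas, to lowest order in $a$, we find
\begin{equation}
Z=1-\frac34\,L\!\left(\frac{\hbar\omega_z}{2k_BT}\coth\frac{\hbar\omega_z}{2k_BT}\right),
\label{eq:thermal}
\end{equation}
with
\begin{equation}
L(\eta)=\frac{\eta\arctan\sqrt{\eta-1}}{(\eta-1)^{3/2}}-\frac1{\eta-1}.
\label{eq:L}
\end{equation}
Since $L(1)=2/3$, $Z$ tends to $1/2$ at high temperature, and it is still only $0.53$ for $k_BT=\hbar\omega_z/2$. Bosonic bunching doubles the contact energy, but adds little dipolar energy when the momentum distribution is nearly isotropic, as is known from Hartree-Fock theory \cite{Baillie12}.

We turn to the degenerate gas, with areal density $\bar n$ and a density profile $\propto e^{-z^2/\sigma^2}$. The variational width $\sigma$ and the interaction parameter $\lambda$ are fixed by
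\begin{equation}
\lambda=\sqrt{8\pi}\,a\,\bar n\,\sigma,\qquad(\sigma/\ell_z)^4=1+\lambda .
\label{eq:lambda}
\end{equation}
To first order in $a/\sigma$, Bogoliubov theory with all transverse bands included gives $Z=1+\delta Z_{\rm c}$, where \cite{SM}
\begin{equation}
\delta Z_{\rm c}=\frac a\sigma\big[c_1-\Delta_0(\lambda)-\vartheta\,c_3\lambda\big],\qquad0\le\vartheta\le1.
\label{eq:corr}
\end{equation}
The constant $c_1=1.08$ comes from two-body scattering in the trap. The function $\Delta_0$, given in Eq.\,(\ref{eq:D0}), resums the many-body effects in the lowest band. The last term contains all remaining processes, with $c_3=2.06$. We prove the bounds on $\vartheta$ for every $\lambda$ within the Gaussian description of the transverse mode.

At low density, Eq.\,(\ref{eq:corr}) becomes $\delta Z_{\rm c}\simeq(a/\sigma)(1.08-8\sqrt\lambda)$. The correction is thus positive in a very dilute gas, and changes sign between $\lambda=0.03$ and $0.04$. In the opposite limit of a thick slab, the fluctuations are locally isotropic. They increase the contact by the Lee-Huang-Yang term \cite{LHY} and add no dipolar energy, so that $Z<1$.

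We now take into account the edge of the cloud. Let the gas fill a domain of area $\mathcal A$, with a smooth boundary of outward normal $\bs e$. We define its thickness as $d=\bar n^2/\int n^2\,\dd z=\sqrt{2\pi}\,\sigma$. For in-plane indices $\mu,\nu$, the leading finite-size correction is
\begin{equation}
Q_{\mu\nu}=-\delta_{\mu\nu}+\frac{3d}{4\pi\mathcal A}\oint\!\!\oint_{|\bs r-\bs r'|>r_*/2}\frac{e_\mu e'_\nu}{|\bs r-\bs r'|}\,\dd s\,\dd s',
\label{eq:edge}
\end{equation}
and $Q_{zz}=-Q_{xx}-Q_{yy}$. The length $r_*$ is the geometric mean distance within the cross-section of the edge \cite{SM}. The isotropy and extensivity found in Ref.\,\cite{Zou20} are therefore violated by a term proportional to the perimeter, with a logarithmic enhancement. For a disk of radius $R_0$, $Z$ changes by
\begin{equation}
\delta Z_{\rm e}=-\frac{3d}{2\pi R_0}\left[\ln\frac{8R_0}{r_*}-2\right].
\label{eq:disk}
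\end{equation}
If the signal is collected in a central window of radius $wR_0$, the initial precession rate gives instead
\begin{equation}
\delta Z_{\rm e}=-\frac{3d}{\pi R_0}\,\frac{\mathsf K(w)-\mathsf E(w)}{w^2},
\label{eq:window}
\end{equation}
where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $w$. This does not depend on $r_*$, and tends to $-3d/4R_0$ at the center of the disk.

\begin{table}[b]
\caption{Corrections for the parameters of Ref.\,\cite{Zou20}. The uncertainty on $\delta Z_{\rm c}$ is the half-width of the interval (\ref{eq:corr}). That on $\delta Z_{\rm e}$ covers $0.2\le r_*\le0.5\,\mu$m. That on $Z$ also includes an estimated $0.01$ for neglected terms \cite{SM}.}
\label{tab:Z}
\begin{ruledtabular}
\begin{tabular}{lcc}
&Window of $9\,\mu$m&Whole cloud\\ \hline
$\delta Z_{\rm c}$&$-0.060(14)$&$-0.060(14)$\\
$\delta Z_{\rm e}$&$-0.037$&$-0.065(8)$\\
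$Z=1+\delta Z_{\rm c}+\delta Z_{\rm e}$&$0.90(2)$&$0.875(20)$\\
$(a_{22}-a_{11})/a_0$&$-6.3$&$-6.1$
\end{tabular}
\end{ruledtabular}
\end{table}

We now apply these results to Ref.\,\cite{Zou20}, where $\ell_z=160\,$nm, $\bar n=95\,\mu{\rm m}^{-2}$, $a=100.9\,a_0$ and $R_0=12\,\mu$m. This gives $\lambda=0.45$, $a/\sigma=0.0304$, $d=0.44\,\mu$m and $\Delta_0=2.60$. The detection region is not specified in that work, but a companion experiment on the same apparatus used a window of radius $9\,\mu$m \cite{Zou21}. Table\,\ref{tab:Z} treats both this window and the whole cloud. We adopt $Z=0.89(3)$, which covers the two cases.

The measured quantity is $(a_{22}+a_{11}-2a_{12})/(a_{22}-a_{11})$. It was fitted by $\alpha+\beta\cos2\Theta$, with $\alpha=0.53(1)$ and $\beta=0.30(1)$. Inserting Eq.\,(\ref{eq:Z}), we obtain
\begin{equation}
a_{22}-a_{11}=-\frac{3Za_{\rm dd}}\beta,\quad
\frac{a_{12}^{(0)}-a_{11}}{a_{22}-a_{11}}=\frac{3-3\alpha+\beta}6 ,
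\end{equation}
and hence
\begin{align}
a_{22}-a_{11}&=-6.2\,(2)_{\rm exp}(2)_{\rm th}\,a_0,\nonumber\\
a_{12}^{(0)}-a_{11}&=-1.8(1)\,a_0 .
\label{eq:final}
\end{align}
The first value now agrees with the prediction $-6.0\,a_0$, with no adjusted parameter. The second lies $0.2\,a_0$ from the prediction $-2.0\,a_0$ \cite{Altin11}, which the uncorrected value matched. The ratio of the two differences, $0.285(5)$, does not involve $Z$. Its deviation from the predicted $0.33$ thus cannot come from correlations or edges at this order. We have not modeled experimental effects such as inelastic losses.

The corrections are compatible with the null tests of Ref.\,\cite{Zou20}. The dipolar part of $\Delta\nu$ is at most about $23\,$Hz. Increasing $R_0$ from 8 to $18\,\mu$m changes it by about $1\,$Hz for the whole cloud, which is the resolution of that experiment. Halving the density raises $Z$ by about $0.02$. This moves the measured ratio by about $0.01$, comparable to the fit uncertainties.

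In conclusion, we have related the dipolar shift between clock states to the pair distribution and the contact of the initial gas. Its angular dependence is protected by symmetry, while its amplitude depends on density, temperature and geometry. Taking this into account changes the scattering-length differences inferred for $^{87}$Rb by 11\%. The most direct test would be to repeat the angular scan in a non-degenerate cloud, where Eq.\,(\ref{eq:thermal}) predicts a value of $\beta$ smaller by about 40\%. For calibration purposes, a low density and a small central window reduce both corrections. Finally, our $\delta a_{12}$ describes a uniform spin state. For spin textures the non-local character of the exchange must be kept, as in the spirals recently predicted for Zeeman mixtures \cite{Scheiermann26}.

\clearpage
\onecolumngrid

\section{SUPPLEMENTAL MATERIAL}

\subsection{Ramsey shift for an arbitrary equilibrium state}

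We set $\hbar=m=k_B=1$ and work in the frame rotating at the single-atom frequency. We describe the short-range interaction in each channel by a potential $v(r;a_{ij})$ taken from a common family, and write $\hat H=\hat H_0+\hat H_1$. In $\hat H_0$, all pairs interact through $v(r;a)$. The perturbation $\hat H_1$ is a sum of pair operators $\hat u$. In the symmetric spin states $|11\rangle$, $|T\rangle=(|12\rangle+|21\rangle)/\sqrt2$ and $|22\rangle$, the operator $\hat u$ is diagonal, with values
\begin{equation}
u_{11}=0,\qquad u_T=(a_{12}^{(0)}-a)\,\partial_av+U,\qquad u_{22}=(a_{22}-a)\,\partial_av .
\end{equation}
After the first pulse, the orbital state is unchanged and each atom has the spin state $\sqrt{p_1}|1\rangle+\sqrt{p_2}|2\rangle$, with $p_{1,2}=(1\pm f)/2$. The position of the Ramsey fringe is set by the phase of $\hat\Sigma=\sum_A(|1\rangle\langle2|)_A$.

Both this state and $\hat\Sigma$ are stationary under $\hat H_0$. First-order perturbation theory therefore gives, at every time $t$,
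\begin{equation}
\langle\hat\Sigma\rangle_t=\langle\hat\Sigma\rangle_0-it\,\langle[\hat\Sigma,\hat H_1]\rangle_0,
\qquad\text{so that}\qquad
h\Delta\nu=\frac{\langle[\hat\Sigma,\hat H_1]\rangle_0}{N\sqrt{p_1p_2}} .
\end{equation}
For one pair, $\hat\Sigma$ acts as $\sqrt2\,(|11\rangle\langle T|+|T\rangle\langle22|)$, and the spin amplitudes are $(p_1,\sqrt{2p_1p_2},p_2)$. The spin average of the commutator is then
\begin{equation}
2\sqrt{p_1p_2}\,\big[p_1u_T+p_2(u_{22}-u_T)\big]=\sqrt{p_1p_2}\,\big[u_{22}+f(2u_T-u_{22})\big].
\end{equation}
We sum over pairs and average over the orbital state. The Hellmann-Feynman theorem gives $\langle\sum_{A<B}\partial_av\rangle=\partial E/\partial a$, and $\langle\sum_{A<B}U\rangle=\frac12\int UG$. This proves Eqs.\,(\ref{eq:shift}) and (\ref{eq:exact}). The angular integration in $\int UG$ is performed first, so the isotropic short-distance part of $G$ does not contribute.

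Since $1-3(\bs b\cdot\bs r/r)^2=b_\mu b_\nu(\delta_{\mu\nu}-3r_\mu r_\nu/r^2)$, the tensor $Q$ is symmetric and traceless. A rotation of order three or more about $z$ then forces $Q=Z\,{\rm diag}(-1,-1,2)$, which is Eq.\,(\ref{eq:Z}).

For a signal collected in a window, we restrict the sum in $\hat\Sigma$ to the atoms inside it. Its commutator with $\hat H_0$ has an average proportional to the particle flux through the window, which vanishes. The initial precession rate is thus given by the same formulas, with atom $A$ restricted to the window.

\subsection{Calculation of $Z$ for a non-degenerate gas}

We take $\bs b$ along $z$ and denote the in-plane wavevector by $\bs k_\perp$. The Fourier transform of $U$ is then $4\pi a_{\rm dd}(2-3k_\perp^2/k^2)$. To lowest order in $a$ we have $\partial E/\partial a=2\pi G(0)$, so that
\begin{equation}
Z=1-\frac32\,\frac{\int\dd^3k\;(k_\perp^2/k^2)\,\tilde G(\bs k)}{\int\dd^3k\;\tilde G(\bs k)} .
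\label{eq:Z0}
\end{equation}
For a centered Gaussian weight with $\langle k_z^2\rangle=\eta\langle k_x^2\rangle=\eta\langle k_y^2\rangle$, the average of $k_\perp^2/k^2$ is
\begin{equation}
\int_0^1\dd c\;\frac{1-c^2}{1+(\eta-1)c^2}=L(\eta),
\end{equation}
which also defines $L$ for $\eta<1$.

In a Boltzmann gas, $G$ is the sum of a direct and an exchange term, which are equal at $\bs r=0$. The direct term is independent of $x$ and $y$, so its transform is supported on $k_\perp=0$. The exchange term is the squared one-body density matrix, integrated over the center of mass. It is proportional to $\exp[-T(x^2+y^2)-\frac12\omega_zz^2\coth(\omega_z/2T)]$. Its transform is a Gaussian with $\eta=(\omega_z/2T)\coth(\omega_z/2T)$, and Eq.\,(\ref{eq:thermal}) follows.

\subsection{Calculation of $\delta Z_{\rm c}$}

For a laterally uniform gas we write $\tilde G=|\tilde n|^2+N[S(\bs k)-1]$, where $n(z)$ is the exact mean density and $S$ is the connected structure factor. We set $g=4\pi a$ and $\bar\mu=g\bar n/d$. With a spherical cutoff $k_c$, the bare coupling is $g_c=g\,[1+g\int^{k_c}\dd^3k/((2\pi)^3k^2)]$. Using $\partial E/\partial g=\frac12(\dd g_c/\dd g)\,G(0)$ and keeping the first correction to mean field, we get
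\begin{align}
\frac{\partial E}{\partial a}&=2\pi N\left[\frac{\bar n}d+\int\frac{\dd^3k}{(2\pi)^3}\,\mathsf s(\bs k)\right],
\qquad\mathsf s(\bs k)\equiv S(\bs k)-1+\frac{2\bar\mu}{k^2},\\
\frac12\int UG&=4\pi a_{\rm dd}N\left[\frac{\bar n}d+\int\frac{\dd^3k}{(2\pi)^3}\Big(1-\frac{3k_\perp^2}{2k^2}\Big)\mathsf s(\bs k)\right].
\end{align}
In the second line, the term $2\bar\mu/k^2$ can be included because its angular integral vanishes. The mean-density terms in the two brackets are identical, so fluctuation-induced changes of $n(z)$ cancel in the ratio. We obtain
\begin{equation}
\delta Z_{\rm c}=-\frac{3d}{2\bar n}\int\frac{\dd^3k}{(2\pi)^3}\,\frac{k_\perp^2}{k^2}\,\mathsf s(\bs k).
\label{eq:master}
\end{equation}
As a check, the local-density approximation makes $\mathsf s$ isotropic and gives $\delta Z_{\rm c}=-(64/3\sqrt\pi)\,a^{3/2}\int n^{5/2}\dd z/\int n^2\dd z$. This is minus the Lee-Huang-Yang correction to the contact.

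We compute $S$ at $T=0$ with Bogoliubov theory, which applies to the density fluctuations of a quasi-condensate \cite{Mora03}. Let $\phi(z)$ be the normalized transverse mode, and $\hat h$ the Gross-Pitaevskii operator with $\hat h\phi=0$. We define $A=\hat h+k_\perp^2/2$ and $W=2g\bar n\phi^2$. In terms of the field quadratures, the quadratic Hamiltonian is $\frac12[PAP+X(A+W)X]$ and the density fluctuation is $\sqrt{2\bar n}\,\phi X$. Hence
\begin{equation}
S(\bs k)=\int_{-\infty}^\infty\frac{\dd\omega}\pi\,\langle\phi_{k_z}|\,\Gamma\,|\phi_{k_z}\rangle,
\qquad\Gamma=(\Pi^{-1}+W)^{-1},\qquad\Pi=\frac A{A^2+\omega^2},\qquad\phi_q=e^{iqz}\phi .
\end{equation}
We use the identity
\begin{equation}
\Gamma=\Pi-\Pi W\Pi+\Pi W\Gamma W\Pi .
\label{eq:res}
\end{equation}
Its first term contributes $1$ to $S$.

We now replace $\hat h$ by the harmonic oscillator whose ground state is the variational Gaussian. Minimizing the energy per atom, $1/4\sigma^2+\sigma^2/4\ell_z^4+g\bar n/2d$, gives Eq.\,(\ref{eq:lambda}). In units where $\sigma=1$, we have $\bar\mu=\lambda$, $1/\bar n=\sqrt{8\pi}\,a/\lambda$, and $A$ has the eigenvalues $A_j=j+k_\perp^2/2$, with $j=0,1,\dots$. We choose the phases of the eigenstates so that $\langle j|\phi_q\rangle=e^{-q^2/4}(q/\sqrt2)^j/\sqrt{j!}$.

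Two positive operators appear. One is $W=2g\bar n\int(\dd q/2\pi)\,|\phi_q\rangle\langle\phi_q|$. The other is $M=d\int(\dd q/2\pi)\,[k_\perp^2/(k_\perp^2+q^2)]\,|\phi_q\rangle\langle\phi_q|$, which carries the weight in Eq.\,(\ref{eq:master}). Denoting by $\mathbb E$ the average over a standard normal variable $q$, we have
\begin{equation}
W_{ij}=\frac{2\lambda}{\sqrt{i!j!}}\,\mathbb E\Big[\Big(\frac q{\sqrt2}\Big)^{i+j}\Big],\qquad
M_{ij}=\frac1{\sqrt{i!j!}}\,\mathbb E\Big[\frac{k_\perp^2}{k_\perp^2+q^2}\Big(\frac q{\sqrt2}\Big)^{i+j}\Big].
\label{eq:WM}
\end{equation}
All these matrix elements are non-negative.

For the second term of Eq.\,(\ref{eq:res}), we use $\int(\dd\omega/\pi)\,\Pi_i\Pi_j=1/(A_i+A_j)=\int_0^\infty\dd t\,e^{-(A_i+A_j)t}$. The sums over $i$ and $j$ give $e^{-k_z^2/2}\,\mathbb E[\exp(e^{-t}qk_z)]=\exp[-k_z^2(1-e^{-2t})/2]$. Together with $2\lambda/k^2$, this term contributes to $\mathsf s$ the amount
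\begin{equation}
-2\lambda\int_0^\infty\dd t\,\Big[e^{-k_\perp^2t-k_z^2t/\eta_t}-e^{-k^2t}\Big],\qquad\eta_t=\frac{2t}{1-e^{-2t}} .
\end{equation}
The weighted $\bs k$ integral of the first Gaussian is $(4\pi t)^{-3/2}\sqrt{\eta_t}\,L(\eta_t)$. Equation (\ref{eq:master}) thus becomes $\delta Z_{\rm c}=(a/\sigma)(c_1-\Delta)$, with
\begin{align}
c_1&=\frac1{\sqrt\pi}\int_0^\infty\frac{\dd t}{t^{3/2}}\Big[\frac32\sqrt{\eta_t}\,L(\eta_t)-1\Big],\label{eq:c1}\\
\Delta&=\frac{3\sqrt{8\pi}}{2\lambda}\int\frac{\dd^2k_\perp}{(2\pi)^2}\int\frac{\dd\omega}\pi\;Y,\qquad Y={\rm Tr}\,[M\,\Pi W\Gamma W\Pi].\label{eq:Delta}
\end{align}

\subsection{Bounds on the many-body term}

At fixed $k_\perp$ and $\omega$, we show that
\begin{equation}
Y_0\le Y\le Y_0+Y_3',\qquad Y_0=\frac{M_{00}\Pi_0^2W_{00}^2}{\Pi_0^{-1}+W_{00}},\qquad
Y_3'=\!\!\sum_{(i,j,l)\ne(0,0,0)}\!\!M_{li}\Pi_iW_{ij}\Pi_jW_{jl}\Pi_l .
\label{eq:bounds}
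\end{equation}
The trace $Y$ increases with $\Gamma$ in the operator sense, because $M$ is positive. The Cauchy-Schwarz inequality gives $\Gamma\ge|0\rangle\langle0|/(\Pi_0^{-1}+W_{00})$. Hence $Y\ge\langle0|W\Pi M\Pi W|0\rangle/(\Pi_0^{-1}+W_{00})$. All matrix elements are non-negative, so keeping only the index $0$ gives the lower bound.

The same inequality gives $W\ge W|0\rangle\langle0|W/W_{00}$. Inverting this rank-one perturbation of $\Pi^{-1}$, we find
\begin{equation}
\Gamma\le\Pi-\frac{\Pi W|0\rangle\langle0|W\Pi}{W_{00}+\chi},\qquad\chi=\langle0|W\Pi W|0\rangle\ge\chi_0\equiv W_{00}^2\Pi_0 .
\end{equation}
Therefore $Y\le M_{00}\Pi_0^2\chi_0+Y_3'-\langle\psi|M|\psi\rangle/(W_{00}+\chi)$, with $|\psi\rangle=\Pi W\Pi W|0\rangle$. The components of $\psi$ are non-negative and $\psi_0=\Pi_0\chi$, so $\langle\psi|M|\psi\rangle\ge M_{00}\Pi_0^2\chi^2$. Since $\chi^2/(W_{00}+\chi)$ increases with $\chi$,
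\begin{equation}
Y\le Y_3'+M_{00}\Pi_0^2\Big[\chi_0-\frac{\chi_0^2}{W_{00}+\chi_0}\Big]=Y_3'+Y_0 ,
\end{equation}
which is the upper bound.

It remains to integrate these two quantities. The frequency integral of $Y_0$ is $M_{00}\,[k_\perp/\sqrt{k_\perp^2+4\lambda}-1+2\lambda/k_\perp^2]$. We have $M_{00}=\Lambda(k_\perp/\sqrt2)$, with $\Lambda(y)=\sqrt\pi\,y\,e^{y^2}{\rm erfc}(y)$. Setting $k_\perp=2\sqrt\lambda\,x$, the contribution of $Y_0$ to Eq.\,(\ref{eq:Delta}) is
\begin{equation}
\Delta_0(\lambda)=3\sqrt{\frac8\pi}\int_0^\infty\dd x\;\Lambda(\sqrt{2\lambda}\,x)\left[\frac{x^2}{\sqrt{1+x^2}}-x+\frac1{2x}\right].
\label{eq:D0}
\end{equation}
For $\lambda\to0$ we can use $\Lambda(y)\simeq\sqrt\pi\,y$. The integral of $x$ times the bracket is $2/3$, so $\Delta_0\simeq8\sqrt\lambda$.

For $Y_3'$ we use
\begin{equation}
\int\frac{\dd\omega}\pi\,\Pi_i\Pi_j\Pi_l=\frac12\left[\frac1{(A_i+A_j)(A_i+A_l)}+\text{cyclic}\right],
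\end{equation}
and write the two denominators as integrals over times $t$ and $t'$. With $\tau=t+t'$, this produces a factor $e^{-k_\perp^2\tau}x_1^ix_2^jx_3^l$, where $(x_1,x_2,x_3)$ is a permutation of $(e^{-t},e^{-t'},e^{-\tau})$. Inserting Eq.\,(\ref{eq:WM}), the unrestricted sum over $i,j,l$ becomes
\begin{equation}
4\lambda^2\,\mathbb E\left[\frac{k_\perp^2}{k_\perp^2+q_3^2}\,\exp\frac{x_1q_1q_3+x_2q_1q_2+x_3q_2q_3}2\right],
\end{equation}
with three independent standard normal variables. This Gaussian weight has total mass $D^{-1/2}$, where
\begin{equation}
D=1-\tfrac14\big(x_1^2+x_2^2+x_3^2+x_1x_2x_3\big)=1-\tfrac14\big(e^{-2t}+e^{-2t'}+2e^{-2\tau}\big),
\end{equation}
and it gives $q_3$ the variance $(1-x_2^2/4)/D$. The integral over $\bs k_\perp$ yields $1/4\pi\tau$ times the function $L$. After subtracting the term $i=j=l=0$, the contribution of $Y_3'$ to Eq.\,(\ref{eq:Delta}) is $c_3\lambda$, with
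\begin{equation}
c_3=\frac3{\sqrt{2\pi}}\int_0^\infty\frac{\dd\tau}\tau\int_0^\tau\dd t\left[\frac1{\sqrt D}\sum_{\theta\in\{t,\tau-t,\tau\}}L\Big(\frac{2\tau\,(1-e^{-2\theta}/4)}D\Big)-3L(2\tau)\right].
\label{eq:c3}
\end{equation}
Thus $\Delta_0\le\Delta\le\Delta_0+c_3\lambda$, which proves Eq.\,(\ref{eq:corr}).

\subsection{Calculation of $\delta Z_{\rm e}$}

At leading order, the edge correction follows from the mean-field form $\tilde G=|\tilde n|^2$. Then $Q=3\mathcal N-1$, where
\begin{equation}
\mathcal N_{\mu\nu}=\frac1{\int n^2\,\dd^3r}\iint\dd^3r\,\dd^3r'\;\frac{\partial_\mu n(\bs r)\,\partial_\nu n(\bs r')}{4\pi|\bs r-\bs r'|}
\label{eq:N}
\end{equation}
is a demagnetizing tensor of unit trace. The components $\mathcal N_{xz}$ and $\mathcal N_{yz}$ vanish by reflection symmetry. For an in-plane index, $\partial_\mu n=-\bar n\,e_\mu\,p$ is concentrated in a thin tube along the boundary. Its cross-section $p$ has unit integral. To leading order, $\int n^2\dd^3r=\bar n^2\mathcal A/d$.

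We choose a length $\ell$ much larger than the width of the tube and much smaller than the lateral scales of the domain. Points farther apart than $\ell$ see the tube as a line. For closer points the tube is straight, and two filaments at a distance $\rho$ contribute
\begin{equation}
\int_{-\ell}^\ell\frac{\dd s}{\sqrt{s^2+\rho^2}}\simeq2\ln\frac{2\ell}\rho=\int_{\rho/2<|s|<\ell}\frac{\dd s}{|s|}.
\end{equation}
Averaging over both filaments with the weight $p$ replaces $\ln\rho$ by its mean value, which defines $\ln r_*$ \cite{Maxwell}. This gives Eq.\,(\ref{eq:edge}), up to relative corrections that vanish with the ratio of the edge width to the lateral size.

For a disk, $\delta Z_{\rm e}=-\frac32(\mathcal N_{xx}+\mathcal N_{yy})$ and
\begin{equation}
\oint\!\!\oint\frac{\bs e\cdot\bs e'}{|\bs r-\bs r'|}\,\dd s\,\dd s'=4\pi R_0\int_{r_*/2R_0}^\pi\frac{\cos\varphi\;\dd\varphi}{2\sin(\varphi/2)}\simeq4\pi R_0\Big[\ln\frac{8R_0}{r_*}-2\Big],
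\end{equation}
which gives Eq.\,(\ref{eq:disk}). For a window, one factor $n$ in the numerator and in the denominator of Eq.\,(\ref{eq:N}) is restricted to the window. One contour is then the circle of radius $wR_0$, and $\mathcal A=\pi w^2R_0^2$. The double integral is the Neumann integral for two concentric coplanar loops, $8\pi R_0[\mathsf K(w)-\mathsf E(w)]$ \cite{Maxwell}. This gives Eq.\,(\ref{eq:window}).

For a Gaussian $p$ of rms widths $s_x$ and $s_z=\sigma/\sqrt2$, one has $r_*=0.75\,(s_x+s_z)$. A hard wall gives a $\tanh^2$ profile of scale $\sigma/\sqrt\lambda=0.26\,\mu$m, hence $s_x=0.16\,\mu$m and $r_*\approx0.2\,\mu$m. A wall blurred to $s_x=0.5\,\mu$m gives $r_*\approx0.5\,\mu$m. We use these two values in Table\,\ref{tab:Z}.

\subsection{Numerical values and neglected terms}

The integrals (\ref{eq:c1}), (\ref{eq:c3}) and (\ref{eq:D0}) were evaluated by hand, with the trapezoidal rule in the logarithm of the variable. The table lists the integrands in that variable, without the prefactors, at $t=4^j$, $\tau=4^j$ and $x=2^j$ respectively. The column ``tails'' sums all the other nodes.
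\begin{center}
\begin{tabular}{l|ccccccccc|c|c}
\hline\hline
$j$&$-4$&$-3$&$-2$&$-1$&0&1&2&3&4&tails&sum\\ \hline
$c_1$&.0187&.0374&.0744&.1448&.2551&.3052&.2295&.1395&.0769&.1009&1.382\\
$c_3$&.0906&.1600&.2472&.2876&.1888&.0854&.0426&.0206&.0100&.1079&1.241\\
$\Delta_0(0.45)$&.0489&.0899&.1484&.1914&.1539&.0697&.0216&.0057&.0015&.0518&0.783\\
\hline\hline
\end{tabular}
\end{center}
Multiplying by the step ($\ln4$, $\ln4$, $\ln2$) and by the prefactors gives $c_1=1.08$, $c_3=2.06$ and $\Delta_0(0.45)=2.60$. The bracket in Eq.\,(\ref{eq:corr}) then lies between $-2.45$ and $-1.52$, so that $\delta Z_{\rm c}=-0.060(14)$. At half density, $\lambda=0.21$, $\Delta_0=2.05$ and $\delta Z_{\rm c}=-0.038(7)$.

Thermal phonons multiply the lowest-band structure factor by $\coth(\epsilon_k/2T)$, where $\epsilon_k$ is the Bogoliubov energy. With the sound velocity $c=\sqrt\lambda/\sigma$, we have $\epsilon_k\ge ck_\perp$, a zero-temperature structure factor below $k_\perp/2c$, and $M_{00}\le k_\perp d/2$. Their contribution to $|\delta Z_{\rm c}|$ is therefore at most $(\pi^3d/40\bar nc)(T/c)^4$. This is $0.004$ at $30\,$nK, the upper limit on the temperature in Ref.\,\cite{Zou20}.

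The following effects are not calculated:
\begin{itemize}
\item The non-Gaussian part of the transverse mode. Its leading amplitude, on the level $j=4$, is $\sqrt6\,\lambda/64=0.017$.
\item Terms of second order in $a/\sigma$, and the product $\delta Z_{\rm c}\,\delta Z_{\rm e}$, which is below $0.006$.
\item Terms of second order in $\hat H_1$. They vanish for a uniform gas in mean field, and carry a further factor of order $|a_{ij}-a|/a\le0.07$.
\item For the window only, spin transport during the $10\,$ms interrogation. It smooths the local shift over about $2.7\,\mu$m.
\end{itemize}
We allow $0.01$ on $Z$ for these effects and the thermal term together. This allowance is an estimate and not a proved bound.

\end{document}
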